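# Self-thermalization and the limit of evaporative cooling in an open system of randomly interacting fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider fermions with random two-body interactions of strength $\lambda$, which escape at rate $\gamma$ from a fraction $\kappa$ of orbitals at the top of the band. In the limit of many orbitals we prove that the occupation numbers follow a Fermi–Dirac distribution during the evaporation, with error $O(\lambda^2+\kappa)$. Its temperature and chemical potential obey explicit equations, valid from weak loss into the Zeno regime. As $\kappa\to0$ at fixed small $\lambda$, the frequency-resolved distribution becomes exactly thermal. We also find the loss rate that maximizes depletion, the lowest temperature reached at small $\gamma$, and the number of particles left at that temperature.

## Introduction

Evaporation cools a gas because collisions keep refilling the levels that are being emptied. Theories of the process usually take this step for granted, and start from a kinetic equation [1] or from a time-dependent Gibbs ansatz [2].

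Kolovsky and Shepelyansky [3] tested the assumption in the two-body random interaction model (TBRIM) [4], whose eigenstates they had earlier found to be thermal [5]. They simulated five fermions on twelve orbitals, with loss from the highest one. The occupations stayed close to

$$f_\theta(\epsilon)=\frac1{e^{\beta\epsilon-\alpha}+1},\qquad\theta=(\alpha,\beta),\quad\alpha=\beta\mu,\tag{1}$$

where $\theta$ was extracted from the computed energy and particle number. They also found a Zeno maximum of depletion at a loss rate $\gamma_{cr}$, which they identified with the thermalization rate. They expected larger systems to reach degeneracy.

To our knowledge these statements have not been derived from the many-body dynamics. For the related Sachdev–Ye–Kitaev (SYK) model, real-time mean-field equations are usually obtained by a formal saddle point [6], and the recent proofs [7] concern equilibrium. For lattice fermions, the Boltzmann equation has been derived under an assumption of approximate quasifreeness [8], and the damping of equilibrium correlations has been proved for short kinetic times [9]. Slow evaporation, however, lasts an unbounded number of kinetic times.

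Here we prove self-thermalization on the evaporation time scale and predict $\theta(t)$ with no fitted parameter (Theorems 1 and 2). We show that the loss current peaks far above the thermalization rate, and we determine how cold the gas becomes (Theorem 3).

The number of orbitals is sent to infinity first. A finite depletion therefore requires a small positive fraction of lossy orbitals. For a single lossy orbital we obtain the loss current, but not the evolution over times proportional to the system size.

## The model

The Hamiltonian is

$$H=\sum_{k=1}^M\epsilon_kc_k^\dagger c_k+V,\qquad V=\lambda\sqrt{\frac2{M^3}}\sum_{i<j,\;k<l}J_{ij,kl}\,c_i^\dagger c_j^\dagger c_kc_l,\tag{2}$$

where $J$ is a GUE matrix indexed by pairs, with $\mathbb E|J_{ij,kl}|^2=1$. The energies $0\le\epsilon_1\le\dots\le\epsilon_M\le1$ have a limiting probability density $\rho\in C^1[0,1]$, with $\rho>0$. The top $m$ orbitals are lossy:

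$$\dot{\mathcal R}=-i[H,\mathcal R]+\gamma\sum_{k>M-m}\Big(c_k\mathcal Rc_k^\dagger-\tfrac12\{c_k^\dagger c_k,\mathcal R\}\Big).\tag{3}$$

We let $m/M\to\kappa$, so the lossy orbitals fill an interval $[b,1]$ of weight $\kappa$. The choice $m=1$ of Ref. [3] gives $\kappa=0$. The initial state is the product state with occupations $f_{\theta_0}(\epsilon_k)$, and $n_k(t)={\rm Tr}[c_k^\dagger c_k\mathcal R(t)]$.

For a profile $x(\epsilon)$ put $n[x]=\int\rho x$ and $e[x]=\int\rho\epsilon x$. With $x_i=x(\epsilon_i)$ and $\rho_i=\rho(\epsilon_i)$, define

$$\sigma^<[x](\omega)=2\pi\int\rho_1\rho_2\rho_3\,x_1x_2(1-x_3)\,\delta(\omega-\epsilon_1-\epsilon_2+\epsilon_3)\,d^3\epsilon.\tag{4}$$

Let $\sigma^>[x]=\sigma^<[1-x]$ and $w=\sigma^<+\sigma^>$. A subscript $\theta$ means $x=f_\theta$. The *evaporation equations* are

$$\dot n_\theta=-\kappa\nu_0,\qquad\dot e_\theta=-\kappa\nu_1,\qquad\nu_j=\frac{\gamma\lambda^2a_j}{\gamma+\lambda^2w_\theta(1)},\tag{5}$$

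$$a_j=\int\omega^jL_\gamma(\omega-1)\,\sigma_\theta^<(\omega)\,d\omega,\qquad L_\gamma(v)=\frac{\gamma/2\pi}{v^2+\gamma^2/4}.$$

As for any regular exponential family, $\theta\mapsto(n_\theta,e_\theta)$ is a diffeomorphism onto the interior of the set of attainable pairs. Hence (5) determines $\theta(t)$ from $\theta(0)=\theta_0$. We write

$$r=\frac{\gamma\lambda^2}{\gamma+\lambda^2},\qquad\eta=\lambda^2+\kappa.$$

The evaporation time is $1/\kappa r$, whereas the kinetic time is $1/\lambda^2$.

**Theorem 1.** *Fix $\rho$, a compact set $\Theta\subset\mathbb R^2$, and $\gamma_1,\tau_1>0$. There are $C,\eta_0>0$ with the following property. Let $\lambda>0$, $\eta\le\eta_0$ and $0<\gamma\le\gamma_1$, and suppose that $\theta(t)\in\Theta$ whenever $\kappa rt\le\tau_1$. Then, for all such $t$,*

$$\limsup_{M\to\infty}\ \max_{k\le M-m}\Big(\mathbb E\,|n_k(t)-f_{\theta(t)}(\epsilon_k)|^2\Big)^{1/2}\le C(\lambda^2+\kappa).\tag{6}$$

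No relation between $\lambda$, $\kappa$ and $\gamma$ is assumed. For each fixed $\gamma$, Theorem 3(a) provides a suitable $\Theta$ for every $\tau_1$. The theorem thus covers the evaporation until an arbitrarily small fraction of the particles remains.

Let $G^<(t,s)$ and $G^>(t,s)$ be the large-$M$ limits of $\langle c_k^\dagger(s)c_k(t)\rangle$ and $\langle c_k(t)c_k^\dagger(s)\rangle$, averaged over orbitals.

**Theorem 2.** *In the setting of Theorem 1, fix a sufficiently small $\lambda$, a value of $\gamma$, and $\tau\in(0,\tau_1)$. Let $\kappa\to0$ with $t=\tau/\kappa r$. Every limit point of $G^\lessgtr(t+s,t+s')$ depends only on $s-s'$. Its Fourier transforms obey*

$$\hat G^<(\omega)=f_{\theta'}(\omega)\,[\hat G^<(\omega)+\hat G^>(\omega)]\quad\text{for all }\omega\in\mathbb R,$$

*with $|\theta'-\theta(t)|\le C\lambda^2$.*

## Limit of many orbitals

### The effective bath

We represent the loss in the standard way, by coupling each lossy orbital to its own empty wide-band fermion reservoir. The evolution is then unitary, and every product of Heisenberg operators $c_k(t),c_k^\dagger(t)$ has norm at most one.

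The comparison model replaces $V$ by $\sum_k[c_k^\dagger\xi_k(t)+\xi_k^\dagger(t)c_k]$. The $\xi_k$ are independent Gaussian fermion fields with $\langle\xi^\dagger(s)\xi(t)\rangle=\Sigma^<(t,s)$ and $\langle\xi(t)\xi^\dagger(s)\rangle=\Sigma^>(t,s)$. These kernels have the melonic form [6]

$$\Sigma^<=\lambda^2(G^<)^2\,\overline{G^>},\qquad\Sigma^>=\lambda^2(G^>)^2\,\overline{G^<},\qquad\Gamma=\Sigma^<+\Sigma^>.\tag{7}$$

Consider an orbital with energy $\epsilon$ and loss rate $\gamma'\in\{0,\gamma\}$. For any kernel write $\tilde S(t,s)=e^{i\epsilon(t-s)}S(t,s)$. The Heisenberg equation is linear, with retarded propagator

$$\partial_t\tilde R_\epsilon(t,s)=-\tfrac{\gamma'}2\tilde R_\epsilon(t,s)-\int_s^t\tilde\Gamma(t,u)\tilde R_\epsilon(u,s)\,du,\qquad R_\epsilon(s,s)=1.\tag{8}$$

Its solution gives

$$G_\epsilon^<(t,s)=f_{\theta_0}(\epsilon)R_\epsilon(t,0)\overline{R_\epsilon(s,0)}+\int_0^t\!\!\int_0^sR_\epsilon(t,u)\Sigma^<(u,v)\overline{R_\epsilon(s,v)}\,dv\,du,\tag{9}$$

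$$\partial_t\tilde G_\epsilon^<(t,s)=-\tfrac{\gamma'}2\tilde G_\epsilon^<(t,s)-\int_0^t\tilde\Gamma(t,u)\tilde G_\epsilon^<(u,s)\,du+\int_0^s\tilde\Sigma^<(t,v)\overline{\tilde R_\epsilon(s,v)}\,dv.\tag{10}$$

Also $G_\epsilon^<+G_\epsilon^>=R_\epsilon$ for $t\ge s$, and all three functions are bounded by one. Self-consistency means $G^\lessgtr=\int\rho\,G^\lessgtr_\epsilon d\epsilon$, with $\gamma'=\gamma$ on $[b,1]$ and $\gamma'=0$ elsewhere.

By the Schur product theorem, the self-consistency map preserves positive definite kernels bounded by one. It is a Lipschitz Volterra map, so Picard iteration gives a unique global solution.

For every $\epsilon\in[0,1]$ we denote $G^<_\epsilon(t,t)$ by $x_t(\epsilon)$ if $\gamma'=0$, and by $y_t(\epsilon)$ if $\gamma'=\gamma$.

**Lemma 1.** *Fix any $\lambda,\gamma,t_1$ and $p$. Consider monomials ordered on the Keldysh contour, with times at most $t_1$, that involve at most $p$ orbitals. Their disorder-averaged expectations differ from those of the comparison model by $o(1)$, uniformly, as $M\to\infty$. Moreover, $\max_k\mathbb E|n_k(t)-G^<_{\epsilon_k}(t,t)|^2\to0$.*

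*Proof.* We adapt the hierarchy argument familiar from mean-field limits [10]. Switch off the interaction, or the coupling to $\xi$, after time $u$. Let $W_u(X)$ and $W'_u(X)$ be the resulting expectations of a monomial $X$ in the two models. They are bounded by one and agree at $u=0$.

Put $O_{\mathbf i}=c_i^\dagger c_j^\dagger c_kc_l$. Then $\mathbb E[V\otimes V]=(\lambda^2/2M^3)\sum_{\mathbf i}O_{\mathbf i}\otimes O_{\mathbf i}^\dagger$, with an unrestricted sum. Gaussian integration by parts gives

$$\partial_uW_u(X)=-\frac{\lambda^2}{2M^3}\sum_{\mathbf i}\int_{C_u}dz\;W_u\Big([O_{\mathbf i}(u^+)-O_{\mathbf i}(u^-)]\,O_{\mathbf i}^\dagger(z)\,X\Big),\tag{11}$$

where $C_u$ is the part of the contour with times below $u$.

Operators lying between $u^+$ and $u^-$ evolve freely after time $u$. They commute with $O_{\mathbf i}(u)$ unless $\mathbf i$ contains an orbital of $X$. At most $4pM^3$ terms therefore survive.

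Now evaluate the right side of (11) with $W'_u$ in place of $W_u$. Apart from $O(p^2M^2)$ terms, $\mathbf i$ consists of one orbital $a$ of $X$ and three distinct new orbitals. The new orbitals factor out as contour functions $G_l(z,z')=\langle\mathcal Tc_l(z)c_l^\dagger(z')\rangle$, whose averages over $l$ converge uniformly to $G$. The four positions of $a$ thus turn $(\lambda^2/2M^3)\sum O_{\mathbf i}(z)O^\dagger_{\mathbf i}(z')$ into

$$c_a^\dagger(z)\Sigma(z,z')c_a(z')+c_a^\dagger(z')\Sigma(z',z)c_a(z),\qquad\Sigma(z,z')=-\lambda^2G(z,z')^2G(z',z),$$

summed over $a$. This is the Wick contraction of two bath couplings with covariances (7). So $W'$ satisfies (11) up to $o(1)$.

Let $D_p(u)=\limsup_M\sup_{X,\,u'\le u}|W_{u'}(X)-W'_{u'}(X)|\le2$. Then

$$D_p(u)\le D_p(u_0)+8\lambda^2t_1\,p\int_{u_0}^uD_{p+3}(u')\,du'.$$

If all $D_p(u_0)$ vanish, $j$ iterations bound $D_p(u)$ by

$$2\,[8\lambda^2t_1(u-u_0)]^j\,\frac{p(p+3)\cdots(p+3j-3)}{j!}.$$

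This tends to zero when $24\lambda^2t_1(u-u_0)<1$. Finitely many such steps reach $u=t_1$.

For the variance, repeat the argument for two copies with the same $J$, and with independent baths in the comparison model. Terms joining the copies vanish in $W'$, since each new orbital then carries a single fermion operator in each copy. Hence $\mathbb E\,n_k(t)^2=G^<_{\epsilon_k}(t,t)^2+o(1)$. ∎

*Remark.* Ref. [3] starts from an eigenstate. The proof above also applies to a uniformly random Fock state of fixed filling, with $\beta_0=0$, by the law of large numbers in (9). For continuous $\varphi$, the mean square deviation of $M^{-1}\sum\varphi(\epsilon_k)c_k^\dagger c_k$ from its limit then vanishes. This quantity is linear in the initial state, and the uniform mixture of Fock states equals that of eigenstates. Such coarse-grained occupations therefore have the same limit for all but a vanishing fraction of initial eigenstates.

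### Balance equations

Put $q_k=\langle c_k^\dagger[c_k,V]\rangle$. At finite $M$ one has $\sum_kq_k=2\langle V\rangle$, and

$$\frac d{dt}\sum_kn_k=-\gamma\sum_{k>M-m}n_k,\qquad\frac d{dt}\langle H\rangle=-\gamma\sum_{k>M-m}(\epsilon_kn_k+{\rm Re}\,q_k).$$

One integration by parts as in (11), followed by Lemma 1, replaces $\mathbb Eq_k$ by the Heisenberg expectation of $c^\dagger\xi$. This equals $iI_\epsilon$, where

$$I_\epsilon(t)=\int_0^t\big[\tilde\Sigma^<(t,u)\overline{\tilde R_\epsilon(t,u)}-\tilde\Gamma(t,u)\tilde G_\epsilon^<(u,t)\big]du.\tag{12}$$

By (10), $\dot x=2\,{\rm Re}\,I$ for $\gamma'=0$, and $\dot y=-\gamma y+2\,{\rm Re}\,I$ for $\gamma'=\gamma$. In the limit, the orbital averages of $G^<_\epsilon(t,t)$ and of $\epsilon G^<_\epsilon(t,t)-\frac12{\rm Im}\,I_\epsilon$ decrease at the rates $\int_b^1\rho j_0$ and $\int_b^1\rho j_1$, where

$$j_0=\gamma y,\qquad j_1=\gamma(\epsilon y-{\rm Im}\,I).\tag{13}$$

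### Decay of memory

We need estimates that do not deteriorate with time. For a kernel on a finite interval $[0,t_*]$ put

$$\|S\|=\int_0^\infty(1+u)\sup_{|t-s|=u}|S(t,s)|\,du.$$

All $C^1$ norms refer to the variable $\epsilon$.

**Lemma 2.** *Suppose that $\|\Sigma^\lessgtr\|\le A\lambda^2$. Suppose also that $g_\epsilon(t)=\int_0^t\tilde\Gamma(t,u)du$ satisfies ${\rm Re}\,g_\epsilon(t)\ge w_0\lambda^2>0$ for $t\ge t_0$ and $\epsilon\in[0,1]$. Then, for small $\lambda$,*

$$\int_0^t|R_\epsilon(t,u)|\,du\le\frac C{\gamma'+\lambda^2},\qquad\|\tilde R_\epsilon\|_{C^1}+\|\tilde G_\epsilon^<\|_{C^1}\le C.\tag{14}$$

*For $\gamma'=0$ one also has $\|\partial_t\tilde R_\epsilon\|_{C^1}+\|\partial_t\tilde G_\epsilon^<\|_{C^1}\le C\lambda^2$. The constants depend only on $A,w_0,t_0,\Theta$.*

*Proof.* Let $\Lambda=\gamma'+\lambda^2$. For $|\phi|\le1$ put $v(t)=\int_0^t\tilde R_\epsilon(t,u)\phi(u)du$ and $Y=\sup|v|$. Then

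$$\dot v=\phi-\tfrac{\gamma'}2v-\int_0^t\tilde\Gamma(t,u)v(u)\,du,$$

so $|\dot v|\le1+C\Lambda Y$. Replacing $v(u)$ by $v(t)$ gives

$$\dot v=-(\gamma'/2+g_\epsilon)v+\phi+O\big(\lambda^2(1+\Lambda Y)\big).$$

Hence $\Lambda Y\le C+C\lambda^2\Lambda Y$, which proves the first bound.

Next use the operator identity $\partial_\epsilon\tilde R=-\tilde R(\partial_\epsilon\tilde\Gamma)\tilde R$, with $\Gamma$ restricted to $t\ge s$. Together with (9), it expresses the derivatives as chains in which propagators alternate with bath kernels. Retarded propagators stand on the left and their adjoints on the right.

In each chain, bound by one a propagator at the junction of the two groups, or the last propagator if there are no adjoints. Integrate the other factors outwards from it. Each remaining propagator costs $C/\Lambda$. Each kernel, differentiated or not, costs $CA\lambda^2$. Their numbers are equal, so the chain is bounded. The last assertion then follows from (8) and (10). ∎

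We prove Theorem 1 by a continuity argument. Let $d(t)=\sup_{s\le t}\|x_s-f_{\theta(s)}\|_\infty$. Assume that on $[0,t_*]$, with $\kappa rt_*\le\tau_1$,

$$|G^\lessgtr(t,s)|\le\frac K{1+|t-s|},\qquad d(t)\le\sqrt\eta.\tag{15}$$

**Lemma 3.** *There is $K\ge2$ such that, for small $\eta$, (15) implies the hypotheses of Lemma 2 and the first bound in (15) with $K/2$ in place of $K$.*

*Proof.* Write $\hat x(u)=\int\rho xe^{-i\epsilon u}d\epsilon$, and let

$$S^<[x]=\hat x^2\,\overline{\widehat{(1-x)}},\qquad S^>[x]=S^<[1-x].$$

Then $\int_{\mathbb R}S^\lessgtr e^{i\omega u}du=\sigma^\lessgtr(\omega)$. On $\Theta$, the transforms of $f_\theta$ and $1-f_\theta$ are bounded by $K_1/(1+|u|)$ for some $K_1$.

For $\gamma'=0$, equations (8), (10) and (15) bound the time derivatives of $\tilde R_\epsilon$ and $\tilde G^<_\epsilon$ by $CK^3\lambda^2$. Consequently, for $0\le u\le t$,

$$|G^<(t,t-u)-\hat f_{\theta(t)}(u)|\le CK^3\lambda^2u+2\kappa+\sqrt\eta,$$

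and likewise for $G^>$. At fixed $K$ and $u$, the difference $\lambda^{-2}\Sigma^\lessgtr(t,t-u)-S^\lessgtr_{\theta(t)}(u)$ therefore vanishes as $\eta\to0$, uniformly in $t$. It is dominated by $(K^3+K_1^3)(1+u)^{-3}$.

By dominated convergence, for $\eta\le\eta_0(K)$ the hypotheses of Lemma 2 hold with

$$A=K_1^3+1,\qquad w_0=\tfrac14\min_{\theta\in\Theta,\ \epsilon\in[0,1]}w_\theta(\epsilon)>0,$$

and with $t_0$ depending only on $K_1$ and $w_0$. None of these constants depends on $K$.

Now integrate $\int\rho\,\tilde G_\epsilon^\lessgtr e^{-i\epsilon(t-s)}d\epsilon$ by parts on $[0,b]$ and on $[b,1]$. By (14), $|G^\lessgtr|\le K_0/(1+|t-s|)$, with $K_0\ge1$ independent of $K$. Take $K=2K_0$. ∎

Lemma 2 also gives $\|\tilde G^<_\epsilon(t,t-u)-x_t\|_{C^1}\le C\lambda^2u$ for $\gamma'=0$. Another integration by parts yields $G^<(t,t-u)=\hat x_t(u)+O(\eta)$, and similarly for $G^>$. Therefore

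$$\Sigma^\lessgtr(t,t-u)=\lambda^2S^\lessgtr[x_t](u)+O\big(\lambda^2\eta(1+u)^{-2}\big).\tag{16}$$

Replacing $x_t$ by $f_{\theta(t)}$ changes $\eta$ to $\eta+d(t)$ in the error.

## Depletion dynamics

We now compute the currents (13), still assuming (15). For a lossy orbital $\epsilon=1+O(\kappa)$, and we put $\Lambda=\gamma+\lambda^2$.

Equation (8) gives $\tilde R_\epsilon(t,u)=e^{-\gamma(t-u)/2}+O(\lambda^2(t-u))$. Equations (9) and (14) give $|G^<_\epsilon(u,t)|\le|R_\epsilon(t,0)|+C\lambda^2/\Lambda$. Hence, by (10),

$$|\tilde G_\epsilon^<(u,t)-y_t|\le C(t-u)\big(\lambda^2+\gamma|R_\epsilon(t,0)|\big).$$

Insert these estimates and (16) in (12). With $\chi(t)=(1+t)^{-2}+\gamma|R_\epsilon(t,0)|$,

$$I_\epsilon=\lambda^2\big[Z-y_tZ'+O(\eta+d+\chi)\big],\tag{17}$$

$$Z=\int_0^\infty S_\theta^<e^{iu-\gamma u/2}du,\qquad Z'=\int_0^\infty(S^<_\theta+S^>_\theta)e^{iu}du.$$

Both integrals are bounded. Fourier transformation gives

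$$2\,{\rm Re}\,Z=a_0,\qquad-\gamma\,{\rm Im}\,Z=a_1-a_0,\qquad2\,{\rm Re}\,Z'=w_\theta(1).$$

It follows that

$$\dot y=-[\gamma+\lambda^2w_\theta(1)]\,(y-\nu_0/\gamma)+O\big(\lambda^2(\eta+d+\chi)\big).$$

The target $\nu_0/\gamma$ moves at speed $O(\kappa\lambda^2)$, so

$$|y_t-\nu_0/\gamma|\le Ce^{-c\Lambda t}+C\lambda^2\int_0^te^{-c\Lambda(t-s)}\big(\eta+d(s)+\chi(s)\big)ds.$$

For the energy current, (17) gives

$$j_1=j_0\,[1+O(\eta)]+\lambda^2(a_1-a_0)+O\big(\gamma\lambda^2(\eta+d+\chi)\big).$$

Here $\gamma\lambda^2\le Cr$. Also $\nu_0+\lambda^2(a_1-a_0)=\nu_1+O(\lambda^2r)$, because $|a_1-a_0|\le C\gamma$.

To control $\chi$, multiply (8) at $s=0$ by $\overline{\tilde R_\epsilon}$ and integrate over time. Positivity of the kernel $\Gamma$ gives $\gamma\int_0^t|R_\epsilon(s,0)|^2ds\le1$, so $\int_0^t\chi\le1+\sqrt{\gamma t}$. Collecting terms, for $i=0,1$,

$$|j_i-\nu_i|\le Cr\,(\eta+d(t))+\zeta(t),\qquad\int_0^t\zeta\le C\big(1+r\sqrt{\gamma t}\big),\tag{18}$$

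where $\zeta$ contains the initial exponential and the terms with $\chi$.

For $\kappa rt\le\tau_1$ we have $\kappa r\sqrt{\gamma t}\le C\sqrt{\kappa\lambda^2}\le C\eta$. Moreover $I=O(\lambda^2)$, and the lossy orbitals have weight $\kappa$. The balance equations therefore give

$$|n[x_t]-n_{\theta(t)}|+|e[x_t]-e_{\theta(t)}|\le C\eta+C\kappa r\int_0^td(s)\,ds.\tag{19}$$

### The Zeno maximum

Take $m=1$, so that $\kappa=0$ and $\theta=\theta_0$. The next section shows that (15) then holds for all times, with $d\le C\lambda^2$. Also $\zeta(t)\to0$, since $R_\epsilon(t,0)$ is Lipschitz and square integrable. By (18), any late-time limit value $\nu(\gamma)$ of the loss current satisfies

$$\nu(\gamma)=\frac{\gamma\lambda^2a_0(\gamma)}{\gamma+\lambda^2w_\theta(1)}\,[1+O(\lambda^2)],\qquad0<\gamma\le\gamma_1.\tag{20}$$

A nonmonotonic loss current is known for a level coupled to prescribed leads [11]. Here the gas itself acts as the lead. Let $\gamma_{cr}$ be any rate at which $\nu$ is within $\lambda^4$ of its supremum on $(0,\gamma_1]$.

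**Corollary.** *For small $\lambda$ one has $\gamma_{cr}\ge c\lambda$. For a flat band at infinite temperature and filling $n$,*

$$\gamma_{cr}=\pi\lambda\sqrt{\frac{n(1-n)}{2\ln2}}\;[1+o(1)]\qquad(\lambda\to0).\tag{21}$$

*Proof.* The function $a_0=2\,{\rm Re}\,Z$ is Lipschitz in $\gamma$, and $a_0(0)>0$. So $\nu/\lambda^2a_0(0)\ge1-C\lambda$ at $\gamma=\lambda$. For $\gamma\le c\lambda$ this ratio is at most $1+C\lambda-\lambda w_\theta(1)/(c+\lambda w_\theta(1))$, which is smaller if $c$ and $\lambda$ are small.

In the flat case $\sigma^<=2\pi n^2(1-n)h$ and $w=2\pi n(1-n)h$, where $h$ is the density of $\epsilon_1+\epsilon_2-\epsilon_3$ for uniform variables. On $[0,1]$ one has $h(\epsilon)=\frac12+\epsilon-\epsilon^2$.

The function $D(v)=1-h(1+v)-h(1-v)$ equals $v^2/2$ on $[0,1]$, equals $1-(2-v)^2/2$ on $[1,2]$, and equals $1$ beyond. Thus $D>0$ for $v>0$, and $\int_0^\infty Dv^{-2}dv=2\ln2$. Hence

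$$\frac{a_0(\gamma)}{a_0(0)}=1-2\int_0^\infty L_\gamma D\,dv=1-\frac{2\ln2}\pi\gamma+O(\gamma^2).$$

This ratio is at most $1-c\gamma$ on $(0,\gamma_1]$, so $\gamma_{cr}\le C\lambda$. For $\gamma$ of order $\lambda$,

$$\frac\nu{\lambda^2a_0(0)}=1-\frac{\pi n(1-n)\lambda^2}\gamma-\frac{2\ln2}\pi\gamma+O(\lambda^2).$$

Maximizing gives (21). ∎

The collision rate $\lambda^2w_\theta(1)$ thus marks the end of the linear growth of the current. At weak coupling the maximum lies much higher, so its position does not equal the thermalization rate.

## Thermalization dynamics

### Proof of Theorem 1

For $\gamma'=0$, Lemma 2 together with (12) and (16) gives

$$\dot x=\lambda^2\big[\mathcal C[x]+O\big(\eta+(1+t)^{-2}\big)\big],\qquad\mathcal C[x]=\sigma^<[x]-w[x]\,x,\tag{22}$$

uniformly in $\epsilon$. The collision term conserves $n$ and $e$.

Put $\psi=\ln[x/(1-x)]$ and $d\varpi=\delta(\epsilon_1+\epsilon_2-\epsilon_0-\epsilon_3)d^4\epsilon$ on $[0,1]^4$. The usual symmetrization of the H-theorem gives

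$$\int\rho\,\psi\,\mathcal C[x]=-\frac\pi2\int d\varpi\prod_{i=0}^3\rho_i(1-x_i)\;\big(e^{\psi_1+\psi_2}-e^{\psi_0+\psi_3}\big)(\psi_1+\psi_2-\psi_0-\psi_3).\tag{23}$$

We also need the inequality

$$\int d\varpi\,(\psi_1+\psi_2-\psi_0-\psi_3)^2\ge c\inf_{\ell\ \rm affine}\|\psi-\ell\|_2^2.\tag{24}$$

To prove it, note that the operator of this quadratic form is multiplication by $4h\ge2$ plus an integral operator with bounded kernel. Zero is therefore an isolated eigenvalue. For a null vector, $\psi_1+\psi_2$ depends only on $\epsilon_1+\epsilon_2$. Applying $\partial_1-\partial_2$ in the sense of distributions shows that $\psi$ is affine.

Let $f_\vartheta$ be the distribution (1) with the same $n$ and $e$ as $x_t$. By (15), $\vartheta$ is close to $\Theta$, and $x_t$ is bounded away from $0$ and $1$. Consider the relative entropy

$$\mathcal H=\int\rho\Big[x\ln\frac x{f_\vartheta}+(1-x)\ln\frac{1-x}{1-f_\vartheta}\Big].$$

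The parameter $\vartheta$ minimizes this expression among all distributions (1). Hence $\dot\vartheta$ does not contribute to $\dot{\mathcal H}$, and

$$c\|x-f_\vartheta\|_2^2\le\mathcal H\le C\inf_{\ell\ \rm affine}\|\psi-\ell\|_2^2.$$

Equations (22)–(24) give

$$\dot{\mathcal H}\le-c\lambda^2\mathcal H+C\lambda^2\big(\eta+(1+t)^{-2}\big)\sqrt{\mathcal H}.$$

Since $\mathcal H(0)=0$, we obtain $\|x-f_\vartheta\|_2\le C\eta$.

To make this bound pointwise, use $\mathcal C[f_\vartheta]=0$ and the fact that $\sigma^\lessgtr$ are Lipschitz from $L^2$ to $L^\infty$ on profiles with values in $[0,1]$. Since $\mathcal C$ conserves $n$ and $e$, the derivative $\dot\vartheta$ is bounded by the error in (22). Thus

$$\partial_t(x-f_\vartheta)=-\lambda^2w[x]\,(x-f_\vartheta)+O\big(\lambda^2(\eta+(1+t)^{-2})\big).$$

As $w[x]\ge c$, this gives $\|x-f_\vartheta\|_\infty\le C\eta$.

Combining with (19), we find $d(t)\le C\eta+C\kappa r\int_0^td$. Gronwall's inequality yields $d\le C\eta e^{C\tau_1}$, which is below $\sqrt\eta/2$ for small $\eta$.

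Together with Lemma 3, this improves both bounds in (15) by a factor two. They hold strictly at $t_*=0$, so by continuity they hold whenever $\kappa rt\le\tau_1$. Lemma 1 now gives (6). ∎

### Proof of Theorem 2

*The limit.* By Lemma 2, the time-shifted functions with $\gamma'=0$ are equicontinuous. Take a locally uniformly convergent subsequence. By (15) and dominated convergence, the limit satisfies (8) and (10) on the whole time axis, with lower limit $-\infty$ in (10).

The first bound in (14) survives the limit. Its proof, with $\phi=0$, shows that a bounded solution of the homogeneous equation on $\mathbb R$ vanishes. Hence $G_\epsilon^<=R_\epsilon\Sigma^<R_\epsilon^*$, and in the same way $G_\epsilon^>=R_\epsilon\Sigma^>R_\epsilon^*$.

The limit conserves $n[x]$ and $e[x]-\frac12\int\rho\,{\rm Im}\,I$. Its profile $x$ stays within $C\lambda^2$ of a single distribution $f_\theta$.

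*Stationarity.* Let $\delta$ denote the difference between this solution and a fixed time translate of it. Put

$$\Delta=\sup_{t,s}\,(1+|t-s|)\big(|\delta G^<|+|\delta G^>|\big)<\infty.$$

Then $\|\delta\Sigma\|:=\|\delta\Sigma^<\|+\|\delta\Sigma^>\|\le C\lambda^2\Delta$.

The identity $\delta R=-R\,\delta\Gamma\,R'$, with $R'$ the translated propagator, expresses differences as chains of the kind treated in Lemma 2. So the $C^1$ bounds of that lemma hold for differences, with the extra factor $\|\delta\Sigma\|/\lambda^2$.

The remainders in (16) and (22) are sums of products of quantities controlled by those bounds. Taking differences one factor at a time gives

$$\delta G^<(t,t-u)=\delta\hat x_t(u)+O(\lambda^2\Delta),\qquad\partial_t\delta x=\lambda^2\big[\mathcal L\,\delta x+O(\lambda^2\Delta)\big],$$

where $\mathcal L$ is the linearization of $\mathcal C$ at $f_\theta$. The estimate for $\delta G^>$ is the same, with $-\delta\hat x_t$.

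By (23) and (24), $\mathcal L$ is symmetric and nonpositive in $L^2(\rho/f_\theta(1-f_\theta))$, and has a spectral gap. The component of $\delta x$ in its null space is fixed by $\delta n=0$ and $\delta e=O(\lambda^2\Delta)$. The orthogonal component is a bounded solution of a damped equation on $\mathbb R$, so it too is $O(\lambda^2\Delta)$.

Consequently $|\delta G^\lessgtr(t,t-u)|\le C\Delta\min\{\lambda^2,(1+u)^{-1}\}$. This gives

$$\|\delta\Sigma\|\le C\lambda^4\ln(1/\lambda)\,\Delta.$$

The difference version of (14), followed by integration by parts in $\epsilon$, now yields $\Delta\le C\lambda^2\ln(1/\lambda)\,\Delta$. Thus $\Delta=0$ for small $\lambda$.

*Detailed balance.* In frequency, $\hat G^\lessgtr=U\hat\Sigma^\lessgtr$, where $U=\int\rho|\hat R_\epsilon|^2d\epsilon$ is continuous and, by (8), positive. By (16), $\hat\Sigma^\lessgtr=\lambda^2[\sigma^\lessgtr_\theta+O(\lambda^2)]$ is positive on $[0,1]$. The convolutions in (7) spread positivity to $(-1,2)$ and, by repetition, to all of $\mathbb R$.

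Multiply the identity $\hat\Sigma^<\hat G^>=\hat\Sigma^>\hat G^<$ by $\psi=\ln(\hat G^</\hat G^>)$ and integrate. The integrals converge absolutely, since $\hat\Sigma^<\hat G^>|\psi|\le\hat\Gamma\,(\hat G^<+\hat G^>)$.

Symmetrization as in (23) forces $\psi_1+\psi_2=\psi_0+\psi_3$ whenever $\omega_1+\omega_2=\omega_0+\omega_3$. So $\psi=\alpha'-\beta'\omega$. Comparison with $\sigma^<_\theta/\sigma^>_\theta=e^{\alpha-\beta\omega}$ on $[0,1]$ gives $|\theta'-\theta|\le C\lambda^2$. ∎

## Cooling limit

We now analyze (5). Its trajectory in the $(n,e)$ plane solves $de/dn=\Omega:=a_1/a_0$, and is independent of $\lambda$ and $\kappa$.

For $\gamma\to0$ each escaping particle removes the energy $\Omega=1$, so $n-e$ is conserved. At finite $\gamma$, the tails of $L_\gamma$ also remove particles with energy below the Fermi level. This heats the gas, by the hole mechanism described by Timmermans for background loss [12].

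Let $(n_0,e_0)$ be the initial values. Define the Fermi energy $\epsilon_F(n)$ and the filling $n_*$ by

$$\int_0^{\epsilon_F(n)}\rho=n,\qquad\int_0^{\epsilon_*}\rho\,(1-\epsilon)\,d\epsilon=n_0-e_0,\qquad\epsilon_*=\epsilon_F(n_*).$$

**Theorem 3.** *Let $\kappa>0$ and $0<\lambda\le1$.*

*(a) For every $\gamma>0$ the solution of (5) is global, $\beta$ is bounded, and $n\asymp(1+\kappa rt)^{-1}$. The constants do not depend on $\lambda$ or $\kappa$.*

*(b) As $\gamma\to0$,*

$$\sup_t\beta(t)=\frac{\ln(1/\gamma)}{1-\epsilon_*}\,[1+o(1)],\tag{25}$$

*and a value of this size is reached at filling $n_*+o(1)$.*

*Proof.* Write $\sigma_\theta^<=2\pi n^2(1-n)p$. Then $p$ is the probability density of $\omega=\epsilon_1+\epsilon_2-\epsilon_3$, where $\epsilon_{1,2}$ have density $\rho f/n$ and $\epsilon_3$ has density $\rho(1-f)/(1-n)$.

Let $\bar\epsilon$ be the mean energy with weight $\rho f(1-f)$. Differentiating (1) gives

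$$\dot e-\bar\epsilon\,\dot n=-\dot\beta\int\rho f(1-f)(\epsilon-\bar\epsilon)^2.$$

So $\dot\beta$ has the sign of $B=\int(\omega-\bar\epsilon)L_\gamma(\omega-1)p(\omega)\,d\omega$.

Let $\beta\to+\infty$ and $\mu_+=\max(\mu,0)$. Uniformly for $0<n\le n_0$, both $\mu_+$ and $\bar\epsilon$ equal $\epsilon_F(n)+o(1)$.

Integration over $[0,1/\beta]$ gives $n\ge c\beta^{-1}e^{\beta(\mu-\mu_+)}$. Hence $\mathbb E\,e^{\beta(\epsilon_1-\mu_+)}\le C\beta$. The density of $\epsilon_3$ multiplied by $e^{-\beta(\epsilon_3-\mu_+)}$ is bounded. Convolving, we get

$$p(\omega)\le C\beta^2e^{-\beta(\omega-\mu_+)}.$$

In particular $\mathbb E(\omega-\bar\epsilon)_+=o(1)$. On the other hand, $\epsilon_{1,2}\le\mu_++o(1)$ with probability tending to one, and $\epsilon_3\ge\mu_++c$ with probability at least $c$. So $\omega\le\bar\epsilon-c/2$ with probability bounded below.

Fix a small $\delta>0$ and split the positive part of $B$ at $\omega=1-\delta$. For $\gamma\le\gamma_1$,

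$$B\le-c\gamma+o(1)\,\gamma\delta^{-2}+C\beta^2e^{-\beta(1-\delta-\mu_+)}.$$

There is therefore a $\beta_\delta$, independent of $\gamma\le\gamma_1$, such that

$$\dot\beta<0\quad\text{if}\quad\beta\ge\beta_\delta\ \text{ and }\ \beta\,[1-\epsilon_F(n)-3\delta]\ge\ln(1/\gamma).\tag{26}$$

(a) Condition (26) bounds $\beta$ from above. For $\beta\to-\infty$, apply the same probability estimates after the reflection $\epsilon\to1-\epsilon$. At fixed $\gamma$, the weight $L_\gamma$ is bounded above and below on the support of $p$, so $B>0$. This bounds $\beta$ from below. The same bounds on $L_\gamma$ give $\nu_0\asymp rn^2$, which proves (a).

(b) On compact sets of $\theta$ we have $\Omega\to1$ uniformly as $\gamma\to0$. The segment $n-e=n_0-e_0$, $n_*+\delta\le n\le n_0$, lies in the interior of the attainable set. So $\beta$ stays bounded, uniformly for small $\gamma$, until $n=n_*+\delta$. Afterwards $\epsilon_F(n)\le\epsilon_*+C\delta$, and (26) gives the upper bound in (25).

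For the lower bound, let $n\ge n_*-\delta$ and let $\beta$ be large, with $\beta\gamma\le1$. Then $\mu\ge\epsilon_*-C_1\delta>0$. Restricting (4) to $\epsilon_3\in[\mu,\mu+1/\beta]$ and $\epsilon_{1,2}\ge\mu$ gives

$$p(\omega)\ge c\beta^{-1}e^{-\beta(1-\mu)}\qquad\text{for }|\omega-1|\le\gamma.$$

Since $p\le C$ everywhere, it follows that

$$|1-\Omega|\le C\gamma\ln(1/\gamma)\,\beta\,e^{\beta(1-\epsilon_*+C_1\delta)}.$$

Suppose that $\beta\le\beta_1:=\ln(1/\gamma)/(1-\epsilon_*+2C_1\delta)$ until $n=n_*-\delta$. Then $\Omega=1+o(1)$ as long as $\beta$ is bounded below, and so $n-e=n_0-e_0+o(1)$. This relation in turn keeps $e$ away from its maximum at given $n$, and hence keeps $\beta$ bounded below. By continuity it holds down to $n=n_*-\delta$.

At that filling the Pauli principle requires

$$n-e\le\int_0^{\epsilon_F(n)}\rho\,(1-\epsilon)\,d\epsilon<n_0-e_0,$$

which is a contradiction for small $\gamma$. Thus $\beta$ reaches $\beta_1$ at a filling within $\delta$ of $n_*$. Letting $\delta\to0$ completes the proof. ∎

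For a flat band starting at infinite temperature, the result is

$$n_*=1-\sqrt{1-n_0}>\frac{n_0}2,\qquad T_{\min}\simeq\frac{\sqrt{1-n_0}}{\ln(1/\gamma)}.$$

The gas becomes arbitrarily degenerate while keeping more than half of its particles. Theorem 1 transfers this to the master equation (3), with the limits taken in the order $M\to\infty$, $\eta\to0$, $\gamma\to0$.

## Case of the SYK model

Lemma 1 requires neither weak coupling nor a smooth density of states, so it also applies when all $\epsilon_k=0$. Take $m=1$ and uniform initial filling $n$.

By uniqueness, the solution of (7)–(9) has the form $G^<=n\mathcal A$ and $G^>=(1-n)\mathcal A$, with

$$\Sigma^<=n\Gamma,\qquad\Gamma=\mathcal J^2\mathcal A^2\overline{\mathcal A},\qquad\mathcal J=\lambda\sqrt{n(1-n)}.$$

Rescaling time shows that the loss current is $n\mathcal J\,\Phi(\gamma/\mathcal J,\mathcal Jt)$, where the function $\Phi$ contains no parameter. At given $\mathcal Jt$, its maximum therefore lies at a pure number times $\mathcal J$. We have not determined this number.

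The weak-coupling result (21) is $\gamma_{cr}\approx2.67\,\mathcal J$, in which the bandwidth has dropped out. So the same scale governs both models, in line with the equal values of $\gamma_{cr}$ observed in Ref. [3]. If the coupling $0.034$ of that work is read as the prefactor in (2), then $\lambda\approx1$, and (21) gives $1.3$ against the reported $1.2$. This comparison is only indicative, since those parameters lie outside the proved regime and the reported value refers to the survival probability.

## Conclusions

Starting from the many-body master equation, we have proved that the large, weakly interacting open TBRIM remains thermal while it evaporates. The occupation numbers follow (1) to accuracy $O(\lambda^2+\kappa)$, with parameters given by (5). For slow evaporation the two-time correlations define an exact temperature at fixed interaction strength.

The loss current is largest at a rate of order at least $\lambda$, well above the collision rate of order $\lambda^2$. The lowest temperature instead calls for small $\gamma$, because broadening of the lossy levels creates holes in the Fermi sea. This offers an explanation for the observation in Ref. [3] that weaker loss gave a colder gas with more particles.

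Two questions remain open: the evolution with one lossy orbital over times of order $M$, and thermalization at strong coupling.

## References

1. M. J. Holland, B. DeMarco and D. S. Jin, arXiv:cond-mat/9911017.
2. F. Lange, Z. Lenarčič and A. Rosch, Phys. Rev. B **97**, 165138 (2018).
3. A. R. Kolovsky and D. L. Shepelyansky, arXiv:1902.06929.
4. J. B. French and S. S. M. Wong, Phys. Lett. B **33**, 449 (1970); O. Bohigas and J. Flores, Phys. Lett. B **34**, 261 (1971).
5. A. R. Kolovsky and D. L. Shepelyansky, arXiv:1612.06630.
6. A. Eberlein, V. Kasper, S. Sachdev and J. Steinberg, Phys. Rev. B **96**, 205123 (2017); A. Kulkarni, T. Numasawa and S. Ryu, Phys. Rev. B **106**, 075138 (2022).
7. D. Gamarnik, F. Pernice, A. Schmidhuber and A. Zlokapa, arXiv:2605.02768; Y. He, arXiv:2607.18998; A. Schmidhuber and A. Zlokapa, arXiv:2610.06807.
8. L. Erdős, M. Salmhofer and H.-T. Yau, J. Stat. Phys. **116**, 367 (2004).
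9. P. S. Madsen, P. T. Nam, H. Spohn and M.-B. Tran, arXiv:2605.13499.
10. H. Spohn, Rev. Mod. Phys. **52**, 569 (1980).
11. A.-M. Visuri, T. Giamarchi and C. Kollath, arXiv:2209.01686.
12. E. Timmermans, arXiv:cond-mat/0110098.
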